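\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{conj*}{Geometric conjecture}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\fM}{\mathfrak M}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\pe}{p_{\mathrm{ell}}}
\newcommand{\pv}{p_{\mathrm{conv}}}

\begin{document}
\title[Maximal averages and convex test sets]{Maximal averages over hypersurfaces and testing on convex bodies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $S\subset\R^d$ be a hypersurface whose tangent planes miss the origin. The geometric conjecture of Buschenhenke, Ikromov and M\"uller predicts the critical Lebesgue exponent of the maximal average over dilates of $S$ from the intersections of $S$ with ellipsoids. We disprove it in every dimension $d\ge4$, and for convex analytic hypersurfaces when $d\ge5$. For $d\ge21$ we show that no criterion based on convex test sets can replace it. We exhibit a polynomial graph and a range of $p$ in which the maximal inequality holds uniformly for the characteristic functions of all convex bodies but fails on $L^p$.
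\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

We ask which test functions detect the $L^p$ range of a maximal average over a hypersurface. Let $\Phi$ be smooth near $0\in\R^{d-1}$, with $\Phi(0)=0$ and $\nabla\Phi(0)=0$, and set
\[
\Gamma(z)=(z,1+\Phi(z)),\qquad S=\Gamma(U).
\]
Here $U$ is a ball about $0$, so small that $(t,z)\mapsto t\Gamma(z)$ is a diffeomorphism of $(0,\infty)\times U$ onto its image. Up to a linear map, every hypersurface has this form near a point at which its affine tangent plane misses the origin.

Fix $\chi\in C_c^\infty(U)$ with $\chi\ge0$ and $\chi(0)>0$, and let $\mu$ be the image of $\chi(z)\,dz$ under $\Gamma$. We define
\[
A_tf(X)=\int f(X-tY)\,d\mu(Y),\qquad \fM f(X)=\sup_{t>0}|A_tf(X)|.
\]
The critical exponent $p_c$ is the infimum of those $p\ge1$ for which $\fM$ is bounded on $L^p(\R^d)$.

For spheres, $p_c=\frac d{d-1}$ by the theorems of Stein \cite{St76} and Bourgain \cite{Bo86}. Greenleaf \cite{Gr81} proved that $p_c\le\frac{k+1}k$ if $k\ge2$ principal curvatures do not vanish. Convex hypersurfaces of finite line type were studied in \cite{NSW,IS97,ISS}. For surfaces in $\R^3$, Ikromov, Kempe and M\"uller \cite{IKM} described the range $p>2$ in terms of contact with tangent planes. See \cite{Oh,IT} for recent work on this range in higher dimensions.

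For $p\le2$, contact with tangent planes no longer suffices. Iosevich, Sawyer and Seeger \cite{ISS} took affine subspaces of all dimensions into account. The analysis of surfaces in $\R^3$ in \cite{BDIM,BIM} showed that still more test sets are needed, and led Buschenhenke, Ikromov and M\"uller \cite{BIM} to use arbitrary ellipsoids. Let $C$ be an ellipsoid centered at $0$. Evaluating $\fM\one_{2C}$ on the dilates of $S$ shows that $L^p$ boundedness implies
\begin{equation}\label{e:ell}
\int \mu(Y+C)^p\,d\mu(Y)\lesssim|C|,
\end{equation}
with a constant independent of $C$ (see Lemma \ref{lem:dilates}). We call \eqref{e:ell} the \emph{ellipsoid inequality}, and we let $\pe$ be the infimum of the $p\ge1$ for which it holds. We use the conjecture of \cite{BIM} in the following form.

\begin{conj*}
If $S$ is of finite type and $\chi$ has small support, then $p_c=\pe$.
\end{conj*}

In \cite{BIM} the conjecture is proved for generic analytic surfaces in $\R^3$. We refer to \cite{BLMW} for a recent account of the three-dimensional problem.

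The ellipsoid inequality uses only some of the values of $\fM\one_C$, so there is a more cautious prediction. Let $\pv$ be the infimum of the $p\ge1$ such that
\begin{equation}\label{e:conv}
\|\fM\one_C\|_p^p\lesssim|C|\qquad\text{uniformly over all convex bodies }C\subset\R^d.
\end{equation}
Then $\pe\le\pv\le p_c$. No necessary condition obtained by testing $\fM$ on a convex body can give more than $p_c\ge\pv$, and one may ask whether $p_c=\pv$.

\subsection*{Main results}
We show that both predictions fail. All three theorems hold for every $\chi$ as above. In the first example both sides of the geometric conjecture can be computed.

\begin{thm}\label{thm:cubic}
Let $d\ge4$ and $\Phi(z)=z_3^2+(z_1+z_2z_3)^3$. Then $\pe=\frac75$, whereas $\fM$ is bounded on $L^p(\R^d)$ if and only if $\frac32<p\le\infty$.
\end{thm}

Thus the conjecture fails in every dimension above the one treated in \cite{BIM}. It is not rescued by assuming that $S$ is convex.

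\begin{thm}\label{thm:convex}
Let $d\ge5$ and
\[
\Phi(z)=z_3^2+\frac{(z_1+z_2z_3)^2}{1-z_4-z_2^2}.
\]
Then $\Phi$ is convex near $0$ and $\pe=\frac54$, but $\fM$ is unbounded on $L^p(\R^d)$ for $p\le\frac43$.
\end{thm}

In these two examples the missing obstruction is still visible on convex sets, so $\pe<\pv$. We now turn to the inequality $\pv\le p_c$. Let $d\ge21$ and write
\[
z=(x,y,w)\in\R^2\times\R^{d-7}\times\R^4.
\]
Let $P:\R^2\to\R^{d-7}$ be the map whose first $14$ components are the monomials $x^\alpha$, $1\le|\alpha|\le4$, and whose remaining components vanish.

\begin{thm}\label{thm:nonconvex}
Let $d\ge21$ and $\Phi(x,y,w)=y\cdot P(x)+|w|^2$. Then $\pe=\pv=\frac{21}{20}$, but $\fM$ is unbounded on $L^p(\R^d)$ for $p<\frac{62}{59}$.
\end{thm}

Since $\frac{21}{20}<\frac{62}{59}$, there is an open interval of exponents for which \eqref{e:conv} holds and $\fM$ is unbounded. This conclusion does not depend on how a test on ellipsoids is formulated.

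The constructions resemble the necessary conditions in Ryu's work \cite[Section 4]{Ryu} on tilted spherical means on two-step groups, which in turn builds on earlier work cited there. In that problem the range of $p$ is governed by a linear pencil of matrices. One isolates a nearly degenerate member of the pencil by passing to a quotient, tests on a box adapted to its singular vectors, and chooses the dilation as a function of the point so as to cancel the leading term. The size of the average is then expressed through a product of singular values. New restrictions on $p$ appear when the degenerate member is allowed to move.

The resemblance takes two forms. In Theorems \ref{thm:cubic} and \ref{thm:convex} we pass to a two-dimensional quotient of $\R^d$, and $\Phi$ degenerates along the fibers in a direction that turns with the base point. In Theorem \ref{thm:nonconvex} the pencil is $y\mapsto y\cdot P$. Its most degenerate members form a two-parameter family, and the test set is the union of the corresponding boxes.

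\subsection*{Remarks}\hfill

(a) Adjoining the condition on contact with hyperplanes does not repair the conjecture. In Theorem \ref{thm:cubic} we have $\widehat\mu(\xi)=O(|\xi|^{-5/6})$, by the estimates in Section \ref{sec:maximal}. Hence $\operatorname{dist}(\cdot,H)^{-1/p}\in L^1(\mu)$ for every hyperplane $H$ and every $p>\frac65$; see \cite{IKM}. In the other two theorems at least two principal curvatures are nonzero near $\Gamma(0)$, and this integrability holds there for all $p>1$.

(b) The boxes in Theorem \ref{thm:nonconvex} consist of polynomials that are nearly constant on a strip. Such families are known from the two-dimensional Tarry problem; see \cite{ACK,BGZZ}. The exponent $22$ in $\frac{62}{59}=\frac{4\cdot21-22}{4\cdot20-21}$ is the convergence exponent of that problem in degree four.

(c) We do not determine $p_c$ in Theorems \ref{thm:convex} and \ref{thm:nonconvex}. We also do not know whether $\pv<p_c$ can occur for $d\le20$. Our examples say nothing about $d=3$ or about $p>2$.

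\subsection*{Outline of the paper}
Section \ref{sec:reduction} reduces the ellipsoid inequality to lower bounds for determinants of conormal vectors. Section \ref{sec:upper} contains the upper bounds for $\pe$, $p_c$ and $\pv$. The test sets are constructed in Section \ref{sec:necessary}. Two routine reductions are deferred to Appendix \ref{app:reductions}.

\subsection*{Notation}
We write $a\lesssim b$ if $a\le Ab$ with a constant $A$, and $a\sim b$ if $a\lesssim b\lesssim a$. Constants may depend on $\Phi$, $\chi$, $d$ and the exponents, but never on the test set. Convex bodies and test sets are taken to be open. An a priori bound for $\fM$ extends by monotone convergence to nonnegative lower semicontinuous functions, so it applies to all our test functions.

We use three facts about convex bodies. By John's theorem, every convex body lies in an ellipsoid of comparable volume and diameter, which can be centered at $0$ if the body is symmetric. Next, let $K$ be a symmetric convex body, $V$ a subspace, and $\pi$ the orthogonal projection onto $V^\perp$. Then
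\begin{equation}\label{e:RS}
|K\cap(X+V)|\le|K\cap V|,\qquad |\pi K|\,|K\cap V|\lesssim|K|.
\end{equation}
These are the inequalities of Brunn and of Rogers and Shephard \cite{RS58}.

\section{Reduction to determinant estimates}\label{sec:reduction}

\subsection{A weighted criterion for the ellipsoid inequality}
In this subsection $\Phi$ is a rational function. Let $C=T(B(0,1))$, where $T$ is an invertible $d\times d$ matrix. For $\xi,\xi'\in\R^d$ put
\[
\|\xi\|=|T^\intercal\xi|,\qquad \|\xi\wedge\xi'\|=|T^\intercal\xi\wedge T^\intercal\xi'|.
\]
The second quantity is the product of the singular values of the $d\times2$ matrix with columns $T^\intercal\xi$, $T^\intercal\xi'$. Since $|C|\sim|\det T|$, Hadamard's inequality gives
\begin{equation}\label{e:had}
|C|\,|\det(\xi_1,\dots,\xi_d)|\lesssim\|\xi_1\|\cdots\|\xi_d\|.
\end{equation}
For $d=4$ we also have
\begin{equation}\label{e:had2}
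|C|\,|\det(\xi_1,\dots,\xi_4)|\lesssim\|\xi_1\wedge\xi_2\|\,\|\xi_3\wedge\xi_4\|.
\end{equation}
Let $N(z)=(\nabla\Phi(z),-1)$ be the conormal. We identify functions on $U$ with functions on $S$.

\begin{lem}\label{lem:area}
For all $X\in\R^d$ we have $\int_{X+C}\|N\|\,d\mu\lesssim|C|$.
\end{lem}

\begin{proof}
Let $G=T^{-1}(\Gamma-X)$, and let $G^{(i)}:U\to\R^{d-1}$ be obtained by omitting the $i$th component. The absolute value of the Jacobian of $G^{(i)}$ is $|N\cdot Te_i|/|\det T|$. A regular point in a fiber of $G^{(i)}$ corresponds to a transversal intersection of $S$ with a line. The number of these is bounded in terms of the degree of $\Phi$. Moreover, $|G^{(i)}|<1$ on $\Gamma^{-1}(X+C)$. The area formula now bounds the integral of $|N\cdot Te_i|$ over this set by $O(|\det T|)$. It remains to sum over $i$.
\end{proof}

\begin{prop}\label{prop:weight}
Let $1<p_1<p$ and $R>0$, and suppose that $C\subset B(0,R)$. Let $W\ge\|N\|$ be a measurable function such that
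\begin{align}
\int_{X+C}W\,d\mu&\lesssim|C|&&\text{for all }X\in\R^d,\label{e:W1}\\
\mu(\{W\le\tau\})&\lesssim\tau^{p_1}|C|^{1-p_1}&&\text{for all }\tau>0.\label{e:W2}
\end{align}
Then \eqref{e:ell} holds for $C$, with a constant depending only on $p$, $p_1$, $R$ and the constants above.
\end{prop}

\begin{proof}
Let $I<\infty$ be the left side of \eqref{e:ell}. By H\"older's inequality and \eqref{e:W1},
\[
\mu(Y+C)^p\lesssim|C|^{p-1}\int_{Y+C}W^{1-p}\,d\mu.
\]
We integrate in $Y$, use that $C=-C$, and apply H\"older's inequality again. This gives
\[
I\lesssim|C|^{p-1}\int\mu(Y+C)W(Y)^{1-p}\,d\mu(Y)\le|C|^{p-1}I^{1/p}\Big(\int W^{-p}\,d\mu\Big)^{1/p'}.
\]
Hence $I\lesssim|C|^p\int W^{-p}\,d\mu$.

The function $W$ is bounded below by the smallest semi-axis of $C$, which is $\gtrsim|C|$ because $C\subset B(0,R)$. Summing \eqref{e:W2} over dyadic $\tau\gtrsim|C|$, we obtain $\int W^{-p}\,d\mu\lesssim|C|^{1-p}$.
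\end{proof}

\subsection{Lower bounds for determinants}
The following inequalities are instances of the affine curvature condition of Oberlin \cite{Ob00} and Gressman \cite{Gre19}. We give a direct proof of the versions that we need.

\begin{lem}\label{lem:det}
Let $R,\kappa>0$, and let $E\subset[-R,R]^2$ have positive measure. For each list of monomials in $(r,s)$ below, $E$ contains as many points as there are monomials, such that the determinant of the matrix of values has the stated lower bound in absolute value.
\begin{itemize}
\item[(i)] For $1,r,s,rs$ it is $\gtrsim|E|^{2+\kappa}$.
\item[(ii)] For $1,r,r^2,s,rs$ it is $\gtrsim|E|^4$.
\item[(iii)] For the $15$ monomials of degree at most $4$ it is $\gtrsim|E|^{20+\kappa}$.
\end{itemize}
The constants depend only on $R$ and $\kappa$.
\end{lem}

\begin{proof}
Each list has the form $\{r^is^j:0\le j\le k,\ 0\le i<n_j\}$ with $n_0\ge\dots\ge n_k$. Let $E_s=\{r:(r,s)\in E\}$ and $L(h)=|\{s:|E_s|\ge h\}|$.

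Suppose that $L(h)>0$. Choose $s_0,\dots,s_k$ with $|E_{s_j}|\ge h$ and mutual distances $\gtrsim L(h)$. In $E_{s_j}$ choose $n_j$ points with mutual distances $\gtrsim h$. Replacing $s^j$ by $\prod_{l<j}(s-s_l)$ does not change the determinant, and makes the matrix block triangular. The $j$th diagonal block is an $n_j\times n_j$ Vandermonde matrix multiplied by $\prod_{l<j}(s_j-s_l)$. Hence the determinant is
\[
\gtrsim h^{\sum_j\binom{n_j}2}L(h)^{\sum_jjn_j}.
\]
In the three cases this equals $(hL(h))^2$, $(h^2L(h))^2$ and $(hL(h))^{20}$.

Now $|E|=\int_0^{2R}L(h)\,dh$ and $L\le2R$. If $hL(h)\le B$ for all $h$, then $L(h)\lesssim(B/h)^\theta$ for each $\theta\in(0,1)$, and so $|E|\lesssim_\theta B^\theta$. If $h^2L(h)\le B$ for all $h$, then
\[
|E|\le\int_0^\infty\min(2R,Bh^{-2})\,dh\lesssim B^{1/2}.
\]
A suitable choice of $h$ therefore gives each assertion.
\end{proof}

\section{Proof of the upper bounds}\label{sec:upper}

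We first explain why convex sets miss the obstructions. For $\mu(Y+C)$ to be large, $C$ must be thin in the direction of the conormal at $Y$. If this happens on a large part of $S$, then $C$ is thin in all the corresponding directions at once, and \eqref{e:had} forces $|C|$ to be small. In our examples the conormals turn fast enough for this loss to outweigh the gain. The test sets of Section \ref{sec:necessary} avoid the loss, either because $\fM$ is evaluated away from the dilates of $S$, or because they are much smaller than their convex hulls.

By Appendix \ref{app:ell}, in Sections \ref{sec:ellcubic} and \ref{sec:ellconvex} we may assume that $d=4$ and $d=5$, respectively, and that $C$ lies in a fixed ball.

\subsection{The ellipsoid inequality in Theorem \ref{thm:cubic}}\label{sec:ellcubic}
We prove that $\pe\le\frac75$. Use the coordinates
\begin{equation}\label{e:uvw}
u=z_1+z_2z_3,\qquad v=z_2,\qquad w=z_3,
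\end{equation}
which have Jacobian one. Then $\Gamma=(u-vw,\,v,\,w,\,1+w^2+u^3)$ and
\[
N=3u^2D+N_0,\qquad D=(1,w,v,0),\qquad N_0=(0,0,2w,-1).
\]

We need a companion to Lemma \ref{lem:area}. For fixed $u$, the vectors $\partial_v\Gamma=(-w,1,0,0)$ and $\partial_w\Gamma=(-v,0,1,2w)$ are orthogonal to $D$ and $N_0$. Comparing one coefficient shows that the Hodge dual of $\partial_v\Gamma\wedge\partial_w\Gamma$ is $\pm D\wedge N_0=\pm D\wedge N$. Thus $G=T^{-1}(\Gamma-X)$ satisfies
\[
|\partial_vG\wedge\partial_wG|=\|D\wedge N\|/|\det T|.
\]
Each pair of components of $G$ is a quadratic map of $(v,w)$. By B\'ezout's theorem it has at most four regular points in each fiber. The area formula gives
\[
\int_{\{(v,w):\,\Gamma\in X+C\}}\|D\wedge N\|\,dv\,dw\lesssim|C|
\]
uniformly in $u$. Consequently, for $0<\beta<1$ the weight
\[
W=\|N\|+|u|^{-\beta}\|D\wedge N\|
\]
satisfies \eqref{e:W1}.

We turn to \eqref{e:W2}. For dyadic $\eps\lesssim1$ and a choice of sign, let $\Omega$ be the set of points in $\supp\chi$ with $W\le\tau$ and $\eps<\pm u\le2\eps$. Write $|\Omega|=\eps\sigma$, so that $\sigma\lesssim1$, and assume that $\sigma>0$. We bound $|C|$ in two ways.

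First, $\Omega$ contains two points with $|w_1-w_2|\gtrsim\sigma$. At these points
\[
|\det(D_1,N_1,D_2,N_2)|=2(w_1-w_2)^2,
\]
as one sees after replacing each $N_i$ by $(0,0,2w_i,-1)$. Hence \eqref{e:had2} yields
\begin{equation}\label{e:first}
|C|\lesssim\tau^2\eps^{2\beta}\sigma^{-2}.
\end{equation}

Second, choose $v$ such that the corresponding slice of $\Omega$ has measure $\gtrsim\eps\sigma$. In the variables $(r,w)$, where $r=u^2/\eps^2$, this slice is a bounded set of measure $\gtrsim\sigma$. On it,
\[
N=(3\eps^2r,\ 3\eps^2rw,\ 2w+3\eps^2vr,\ -1).
\]
This is the image of $(1,r,w,rw)$ under a linear map with determinant $\pm18\eps^4$. By Lemma \ref{lem:det}(i) and \eqref{e:had}, for every $\kappa>0$,
\begin{equation}\label{e:second}
|C|\lesssim\tau^4\eps^{-4}\sigma^{-2-\kappa}.
\end{equation}

Let $\frac12<c<\frac34$, $q=2+2c$ and $\kappa=2c-1$. The geometric mean of \eqref{e:first} and \eqref{e:second} with weights $1-c$ and $c$ gives, since $\sigma\lesssim1$ and $2+\kappa=q-1$,
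\[
|C|\,|\Omega|^{q-1}\lesssim\tau^q\eps^\gamma,\qquad\gamma=2\beta(1-c)+1-2c.
\]
At $\beta=1$ we have $\gamma=3-4c>0$, so we may fix $\beta<1$ with $\gamma>0$. Solving for $|\Omega|$ and summing over $\eps$, we obtain \eqref{e:W2} with $p_1=\frac q{q-1}$. As $c\to\frac34$, $p_1$ decreases to $\frac75$. Proposition \ref{prop:weight} completes the proof.

\subsection{The ellipsoid inequality in Theorem \ref{thm:convex}}\label{sec:ellconvex}
Put $x=(z_1,z_3)$ and consider the affine pencil
\[
M=M(z_2,z_4)=\begin{pmatrix}1-z_4&-z_2\\-z_2&1\end{pmatrix},
\]
which is positive definite near $0$. A computation gives
\[
\Phi=x\cdot M^{-1}x=\sup_{\omega\in\R^2}\big(2x\cdot\omega-\omega\cdot M\omega\big).
\]
The expression under the supremum is affine in $z$. Hence $\Phi$ is convex near $0$.

With $\omega=M^{-1}x$ we have
\[
N=(2\omega_1,\ 2\omega_1\omega_2,\ 2\omega_2,\ \omega_1^2,\ -1).
\]
Take $W=\|N\|$, so that \eqref{e:W1} is Lemma \ref{lem:area}. The change of variables $z\mapsto(\omega,z_2,z_4)$ has Jacobian $\sim1$ on $\supp\chi$. Therefore $\mu(\{W\le\tau\})\lesssim|E|$, where $E$ is the set of $\omega$ in a fixed square at which $\|N\|\le\tau$.

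Lemma \ref{lem:det}(ii) and \eqref{e:had} give $|C|\,|E|^4\lesssim\tau^5$. This is \eqref{e:W2} with $p_1=\frac54$, and so $\pe\le\frac54$.

\subsection{The maximal estimate in Theorem \ref{thm:cubic}}\label{sec:maximal}
We prove that $\fM$ is bounded for $p>\frac32$, in any dimension $d\ge4$. By interpolation with $L^\infty$ we may assume that $p\le2$. By positivity we may replace $\chi$ by a larger product of smooth cutoffs in the variables \eqref{e:uvw} and $z_4,\dots,z_{d-1}$.

Let $\beta_\la$, $\la=1,2,4,\dots$, be the kernels of an inhomogeneous Littlewood--Paley decomposition. The term $\mu*\beta_1$ is controlled by the Hardy--Littlewood maximal function. For $\la\ge2$ write $\mu=\sum_\eps\mu_\eps$, where $\eps$ is dyadic and $\la^{-1/3}\lesssim\eps\lesssim1$. Here $\mu_\eps$ is smoothly localized to $|u|\sim\eps$, except that for the smallest value $\eps\sim\la^{-1/3}$ it is localized to $|u|\lesssim\eps$. Let $\fM_{\la,\eps}$ be the maximal operator formed with the dilates of $\mu_\eps*\beta_\la$.

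We claim that
\begin{equation}\label{e:decay}
|\widehat{\mu_\eps}(\xi)|+|\nabla\widehat{\mu_\eps}(\xi)|\lesssim\la^{-1}\eps^{-1/2},\qquad|\xi|\sim\la.
\end{equation}
If $|\xi_d|\ll\la$, then the phase has gradient $\gtrsim\la$. Integration by parts gives the bound $O((\la\eps)^{-3})=O(\la^{-2})$. If $|\xi_d|\sim\la$, we freeze all variables but $u$ and $w$. Up to a constant, the phase becomes
\[
(\xi_1u+\xi_du^3)+\big((\xi_3-\xi_1v)w+\xi_dw^2\big).
\]
By van der Corput's lemma, the $w$-integral is $O(\la^{-1/2})$ and the $u$-integral is $O((\la\eps)^{-1/2})$. For the smallest $\eps$ the latter bound is trivial. The gradient is a finite sum of integrals of the same kind, so \eqref{e:decay} follows.

We combine \eqref{e:decay} with Plancherel's theorem and the inequality $\sup_t|F|^2\le2\int_0^\infty|F|\,|tF'|\,\frac{dt}t$. This gives
\begin{equation}\label{e:L2}
\|\fM_{\la,\eps}\|_{2\to2}\lesssim\la^{1/2}\la^{-1}\eps^{-1/2}=(\la\eps)^{-1/2}.
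\end{equation}

Next, divide the range of $w$ into $O(\eps^{-1})$ intervals $J$ of length $\eps$, with centers $w_J$. The corresponding piece of $\mu_\eps$ is supported in the symmetric parallelepiped
\[
Q_J=\Big\{Y:\ |Y_1+w_JY_2|\le A\eps,\ \Big|Y_3-\frac{w_JY_d}{1+w_J^2}\Big|\le A\eps,\ |Y_i|\le A\text{ for }i\ne1,3\Big\},
\]
where $A$ is a large constant. We have $|Q_J|\sim\eps^2$ and $B(0,\la^{-1})\subset Q_J$. Since $\mu(B(Y,r))\lesssim r^{d-1}$, the convolution of this piece with $|\beta_\la|$ is $\lesssim\la(1+\|Y\|_{Q_J})^{-d-1}$, where $\|\cdot\|_{Q_J}$ is the norm with unit ball $Q_J$. Its maximal operator is therefore dominated by $\la\eps^2$ times a linear conjugate of the Hardy--Littlewood operator. Summing over $J$, we get
\begin{equation}\label{e:Lr}
\|\fM_{\la,\eps}\|_{r\to r}\lesssim_r\la\eps,\qquad r>1.
\end{equation}

Interpolation between \eqref{e:L2} and \eqref{e:Lr}, with $r$ close to $1$, gives the bound $(\la\eps)^{3/p-2+\kappa}$ on $L^p$ for every $\kappa>0$. For $p>\frac32$ the exponent can be taken negative. As $\la\eps\gtrsim\la^{2/3}$, we can sum over $\eps$ and $\la$.

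\subsection{Testing on convex bodies in Theorem \ref{thm:nonconvex}}
The bound $\pv\le\frac{21}{20}$ follows from the next proposition and Appendix \ref{app:conv}.

\begin{prop}\label{prop:local}
Let $\Phi$ be as in Theorem \ref{thm:nonconvex}, and let $\frac{21}{20}<p\le2$. For every ellipsoid $C\subset B(0,1)$ centered at $0$,
\[
\Big\|\sup_{1\le t\le2}A_t\one_C\Big\|_p^p\lesssim|C|.
\]
\end{prop}

\begin{proof}
\emph{Reduction to a fixed frequency and dilation.}
Let $\mathcal A$ be the class of finite sums of products $b_1(x)b_2(y)b_3(w)$, where $b_1,b_3\in C_c^\infty$ and $b_2$ is a Schwartz function with $\widehat{b_2}$ supported in the unit ball. This class is closed under differentiation and under multiplication by polynomials. For $b\in\mathcal A$ set
\[
A_t[b]f(X)=\int f(X-t\Gamma(z))\,b(z)\,dz.
\]
Substituting $z\mapsto z/t$ and differentiating, we find that
\begin{equation}\label{e:dt}
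\partial_tA_t[b]f=-t^{-1}A_t[\operatorname{div}(zb)]f-A_t[(1+\Phi-z\cdot\nabla\Phi)b]\,\partial_df.
\end{equation}

Fix $a\in\mathcal A$ with $a\ge\chi$. Fix also a Schwartz function $\varphi_0\ge\one_{B(0,1)}$ with Fourier support in the unit ball. For $C=T(B(0,1))$ put $\varphi=\varphi_0\circ T^{-1}$. Then $A_t\one_C\le A_t[a]\varphi$. Moreover, $\widehat\varphi$ is supported in the polar body $K$ of $C$, and
\[
B(0,1)\subset K,\qquad|K|\sim|C|^{-1},\qquad|\widehat\varphi|\lesssim|C|.
\]

Denote the variables dual to $(x,y,w,X_d)$ by $(\xi,\eta,\zeta,\tau)$. Decompose $\varphi=\sum_\la\varphi_\la$ smoothly in $\tau$, so that $\widehat{\varphi_\la}$ is supported where $\la/4\le|\tau|\le\la$ for $\la=2,4,\dots$, and where $|\tau|\le1$ for $\la=1$. If $f$ is $\varphi_\la$ or $\la^{-1}\partial_d\varphi_\la$, then
\[
|\widehat f|\lesssim|C|,\qquad\|f\|_r\lesssim|C|^{1/r}\quad(1\le r\le2).
\]
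We use \eqref{e:dt} and the inequality
\[
\sup_{[1,2]}|F|^p\lesssim\la\int_1^2|F|^p\,dt+\la^{1-p}\int_1^2|F'|^p\,dt.
\]
The term $\la=1$ is then handled by Minkowski's inequality. For $\la\ge2$ it suffices to show that, for some $c>0$,
\begin{equation}\label{e:goal}
\la\,\|A_t[b]f\|_p^p\lesssim\la^{-c}|C|.
\end{equation}
Here $t\in[1,2]$, $f$ is as above, and $b=b_1b_2b_3$ is one of finitely many fixed products.

\emph{Estimates in $L^1$ and $L^2$.}
The multiplier of $A_t[b]$ is
\[
m=e^{-it\tau}\int e^{-it\xi\cdot x}\,\widehat{b_2}\big(t(\eta+\tau P(x))\big)\,b_1(x)\,dx\int e^{-it(\zeta\cdot w+\tau|w|^2)}b_3(w)\,dw.
\]
Let $\pi$ be the projection onto the variables $(\eta,\tau)$, let $V=\ker\pi$, and set
\[
E=\{x\in\supp b_1:\ \la(-P(x),1)\in8\pi K\}.
\]
Suppose that $(\eta,\tau)\in\pi K$, $|\tau|\ge\la/4$ and $|\eta+\tau P(x)|\le1$. Since $\pi K$ contains the unit ball, $\tau(-P(x),1)\in2\pi K$, and hence $\la(-P(x),1)\in8\pi K$. So on the support of $\widehat f$ only the points $x\in E$ contribute to $m$. In other words, we may replace $b$ by $b\one_E(x)$. Minkowski's inequality gives
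\begin{equation}\label{e:L1}
\|A_t[b]f\|_r\lesssim|E|\,|C|^{1/r},\qquad1\le r\le2.
\end{equation}
We may therefore assume that $|E|>0$.

The integral over $w\in\R^4$ is $O(\la^{-2})$. Since $x_1$ and $x_2$ are components of $P$, the set of $x$ with $|\eta+\tau P(x)|\le1$ has measure $O(\la^{-2})$. Thus, on the support of $\widehat f$,
\[
|m|^2\lesssim\la^{-6}\,\big|\{x\in E:|\eta+\tau P(x)|\le1\}\big|.
\]
We integrate first over $(\xi,\zeta)$, using \eqref{e:RS}, and then over $\eta$ and $\tau$. This yields
\[
\|A_t[b]f\|_2^2\lesssim|C|^2\la^{-5}|E|\,|K\cap V|\lesssim|C|\,\la^{-5}|E|\,|\pi K|^{-1}.
\]

The symmetric convex body $\pi K$ contains the points $\frac\la8(-P(x),1)$ for $x\in E$. It also contains the unit ball in the $d-21$ directions in which $P$ vanishes. By Lemma \ref{lem:det}(iii), $|\pi K|\gtrsim\la^{15}|E|^{20+\kappa}$ for every $\kappa>0$. Hence
\begin{equation}\label{e:L2E}
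\|A_t[b]f\|_2^2\lesssim|C|\,\la^{-20}|E|^{-19-\kappa}.
\end{equation}

\emph{Conclusion.}
Fix $\sigma\in(\frac1p,1)$. If $|E|\le\la^{-\sigma}$, then \eqref{e:L1} with $r=p$ gives \eqref{e:goal} with $c=\sigma p-1$.

Suppose that $|E|>\la^{-\sigma}$, and put $\gamma=20p-21>0$. We apply the inequality $\|g\|_p^p\le\|g\|_1^{2-p}\|g\|_2^{2p-2}$ together with \eqref{e:L1} and \eqref{e:L2E}. The result is
\[
\la\,\|A_t[b]f\|_p^p\lesssim|C|\,(\la|E|)^{-\gamma}|E|^{-\kappa(p-1)}\lesssim|C|\,\la^{-(1-\sigma)\gamma+\kappa}.
\]
For small $\kappa$ this is again \eqref{e:goal}.
\end{proof}

\section{Necessary conditions and examples}\label{sec:necessary}

\subsection{Evaluation on the dilates of $S$}
The following standard argument does not require convexity of the test set.

\begin{lem}\label{lem:dilates}
Let $E\subset\R^d$ be a union of symmetric convex bodies. Then
\[
\|\fM\one_{2E}\|_p^p\gtrsim\int\mu(Y+E)^p\,d\mu(Y).
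\]
\end{lem}

\begin{proof}
For $1\le t\le2$ we have $tE\subset2E$ and $E=-E$. Hence
\[
\fM\one_{2E}(t\Gamma(z))\ge A_t\one_{2E}(t\Gamma(z))\ge\mu(\Gamma(z)+E).
\]
It remains to change variables by the diffeomorphism $(t,z)\mapsto t\Gamma(z)$.
\end{proof}

In particular $\pe\le\pv\le p_c$. We now give the lower bounds for $\pe$. By John's theorem, \eqref{e:ell} may be tested on symmetric boxes.

Suppose that $\Phi$ depends on only $d_0-1$ variables. Let $C$ have width $\delta$ in these variables and in $Y_d$, and width $1$ in the others. Then \eqref{e:ell} gives $\delta^{(d_0-1)p}\lesssim\delta^{d_0}$. Thus $\pe\ge\frac54$ in Theorem \ref{thm:convex}, and $\pe\ge\frac{21}{20}$ in Theorem \ref{thm:nonconvex}.

For Theorem \ref{thm:cubic}, let $C$ have width $\sim\delta^{1/3}$ in $Y_1,Y_2$, width $\sim\delta$ in $Y_3,Y_d$, and width $1$ in the other variables. Let $z$ be near $0$ with $|z_1+z_2z_3|\le\delta^{1/3}$. Changing $z_1,z_2$ by $O(\delta^{1/3})$ and $z_3$ by $O(\delta)$ changes $\Phi$ by $O(\delta)$. So $\mu(\Gamma(z)+C)\gtrsim\delta^{5/3}$ for a set of $z$ of measure $\gtrsim\delta^{1/3}$. Now \eqref{e:ell} gives $\delta^{(5p+1)/3}\lesssim\delta^{8/3}$, that is, $p\ge\frac75$.

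\subsection{Proofs of Theorems \ref{thm:cubic} and \ref{thm:convex}}
In view of Section \ref{sec:upper} and the preceding subsection, it remains to apply the next proposition with $k=3$ and $k=2$.

\begin{prop}\label{prop:quotient}
Let $k\ge2$ be an integer, and let $\Phi(z)=z_3^2+g(z)(z_1+z_2z_3)^k$ with $g$ smooth. Then $\pv\ge\frac{2k}{k+1}$, and $\fM$ is unbounded on $L^p$ for $1\le p\le\frac{2k}{k+1}$.
\end{prop}

\begin{proof}
For $j\ge1$ and a large constant $A$, let
\[
C_j=\{Y:\ |Y_3|<2^{-j},\ |Y_d|<2^{-j},\ |Y_i|<A\text{ for }i\ne3,d\}.
\]
Then $|C_j|\sim2^{-2j}$. For every $X$ in a small ball $B$ about $(0,\dots,0,1)$ there are $t_X$ near $1$ and $w_X$ near $0$ such that
\[
(X_3,X_d)=t_X\,(w_X,\,1+w_X^2).
\]
Let $c>0$ be small. If $z\in\supp\chi$ satisfies
\[
|z_3-w_X|\le c2^{-j},\qquad|z_1+z_2z_3|\le c2^{-j/k},
\]
then $X-t_X\Gamma(z)\in C_j$. Consequently,
\[
A_{t_X}\one_{C_j}(X)\gtrsim2^{-j(1+1/k)},\qquad X\in B.
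\]
Letting $j\to\infty$ shows that $\pv\ge\frac{2k}{k+1}$.

For the endpoint we use Stein's logarithmic modification. Let
\[
f=\sum_{j\ge1}j^{-1}2^{j(1+1/k)}\one_{C_j}.
\]
The boxes are nested, so $\|f\|_p^p\lesssim\sum_jj^{-p}2^{j(p(1+1/k)-2)}$. This is finite for $1\le p\le\frac{2k}{k+1}$. Since $t_X$ does not depend on $j$, we have $\fM f\gtrsim\sum_jj^{-1}=\infty$ on $B$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:nonconvex}}
We have shown that $\frac{21}{20}\le\pe\le\pv\le\frac{21}{20}$. It remains to construct a set that forces $p\ge\frac{62}{59}$.

Choose $0<r<\frac14$ such that $\chi\gtrsim1$ on $B(0,3r)$. Let $c>0$ be small compared with $r$, and let $\rho>0$ be small. For $a,b\in\rho\Z\cap[-1,1]$ consider the polynomials
\begin{equation}\label{e:q}
q(x)=c\sum_{1\le i+j\le4}\alpha_{ij}\,\rho^{4-i}(x_1-a-bx_2)^ix_2^j,\qquad|\alpha_{ij}|<2.
\end{equation}
They satisfy
\begin{equation}\label{e:strip}
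|q(x)|\lesssim\rho^4\qquad\text{if }|x|\le1\text{ and }|x_1-a-bx_2|\le\rho.
\end{equation}

Write $q(x)=q(0)+\theta\cdot P(x)$, where $\theta=(\theta',\theta'')\in\R^{14}\times\R^{d-21}$ and $\theta''$ is arbitrary. The linear map $(\alpha_{ij})\mapsto\theta'$ has norm $O(c)$. The substitution $x_1\mapsto x_1-a-bx_2$ acts unipotently on polynomials modulo constants, and the sum of $i$ over the $14$ indices is $20$. So the product of the singular values of this map is
\[
c^{14}\rho^{4\cdot14-20}=c^{14}\rho^{36}.
\]

Let $A$ be a large constant. Let $B_{a,b}$ be the set of $(h,\theta,h',s)\in\R^2\times\R^{d-7}\times\R^4\times\R$ such that $\theta'$ comes from a polynomial \eqref{e:q} and
\[
|h|<\rho^4,\qquad|h'|<\rho^4,\qquad|\theta''|<c,\qquad|s+q(0)|<A\rho^4.
\]
Since $q(0)$ is a linear function of $\theta'$, this is a symmetric convex body. Its volume is $\sim\rho^{36}\rho^{4\cdot7}=\rho^{64}$. There are $O(\rho^{-2})$ pairs $(a,b)$, so the union $E=\bigcup_{a,b}B_{a,b}$ satisfies
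\begin{equation}\label{e:sizeE}
|E|\lesssim\rho^{62}.
\end{equation}

Let $\Theta_{a,b}$ be the set of $\theta$ with $|\theta''|<c$ for which the coefficients in \eqref{e:q} satisfy $1<\alpha_{40}<2$, and $|\alpha_{ij}|<1$ otherwise. Then $|\Theta_{a,b}|\sim\rho^{36}$. These sets are pairwise disjoint. Indeed, the coefficients of $x_1^4$, $x_1^3$ and $x_1^3x_2$ in $q$ are
\[
c\alpha_{40},\qquad c(-4a\alpha_{40}+\rho\alpha_{30}),\qquad c(-4b\alpha_{40}+\rho\alpha_{31}).
\]
Their ratios determine $a$ and $b$ up to an error less than $\rho/4$.

Now fix $z=(x,y,w)\in B(0,r)$. For each of the $\sim\rho^{-1}$ values of $b$, choose $a$ with $|x_1-a-bx_2|\le\rho$. Let $z'=z-(h,\theta,h')$, where $\theta\in\Theta_{a,b}$ and $|h|,|h'|<\rho^4$. Then $z'\in B(0,3r)$, and by \eqref{e:strip},
\[
\Phi(z)-\Phi(z')=\theta\cdot P(x)+O(\rho^4)=-q(0)+O(\rho^4).
\]
Hence $\Gamma(z)-\Gamma(z')\in B_{a,b}$ if $A$ is large. For each $b$ these points $z'$ fill a set of measure $\sim\rho^{24}\rho^{36}$, and different values of $b$ give disjoint sets. Therefore
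\[
\mu(\Gamma(z)+E)\gtrsim\rho^{59},\qquad z\in B(0,r).
\]

If $\fM$ is bounded on $L^p$, then Lemma \ref{lem:dilates} and \eqref{e:sizeE} give $\rho^{59p}\lesssim\rho^{62}$. Letting $\rho\to0$, we conclude that $p\ge\frac{62}{59}$. \qed

\appendix

\section{Reduction to bounded ellipsoids}\label{app:reductions}

Throughout, $R$ is chosen so that $\supp\mu\subset B(0,R)$.

\subsection{The ellipsoid inequality}\label{app:ell}
For $Y\in\supp\mu$, the quantity $\mu(Y+C)$ is unchanged if $C$ is replaced by $C\cap B(0,2R)$. By John's theorem, it therefore suffices to prove \eqref{e:ell} for centered ellipsoids in a fixed ball.

Suppose next that $\Phi$ is independent of some of the variables. Let $V$ be the span of these directions, and let $\pi$ be the projection onto $V^\perp$. Let $\mu_0$ be a measure of the same kind on the graph $\pi S\subset V^\perp$, whose cutoff dominates the supremum of $\chi$ over the omitted variables. By \eqref{e:RS},
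\[
\mu(Y+C)\lesssim|C\cap V|\,\mu_0(\pi Y+\pi C).
\]
Since $C$ lies in a fixed ball, $|C\cap V|\lesssim1$. Thus \eqref{e:ell} for $\mu_0$ implies
\[
\int\mu(Y+C)^p\,d\mu(Y)\lesssim|C\cap V|^p\,|\pi C|\lesssim|C|.
\]

\subsection{From Proposition \ref{prop:local} to \eqref{e:conv}}\label{app:conv}
Let $\fM_0f=\sup_{1\le t\le2}|A_tf|$. Fix $p>\frac{21}{20}$, and choose $p_1$ with $\frac{21}{20}<p_1<\min(p,2)$.

Given a convex body $C$, cut it by a grid of small cubes $Q$ of fixed size. By John's theorem, each $C\cap Q$ lies in a translate of a centered ellipsoid in $B(0,1)$ of comparable volume. The functions $\fM_0\one_{C\cap Q}$ have boundedly overlapping supports. Hence Proposition \ref{prop:local} gives
\begin{equation}\label{e:allC}
\|\fM_0\one_C\|_{p_1}^{p_1}\lesssim|C|\qquad\text{for all convex bodies }C.
\end{equation}

We also need a bound in $L^\infty$. For a unit vector $\xi$ and $s\in\R$, the polynomial $\xi\cdot\Gamma(z)-s$ has degree at most $5$. The components of $\xi$ occur among its coefficients. By the Remez inequality (see \cite{CW01}), every slab of width $\delta$ has $\mu$-measure $O(\delta^{1/5})$. So $\|\fM_0\one_C\|_\infty\lesssim\delta^{1/5}$ if $C$ lies in such a slab.

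We now prove \eqref{e:conv}. Since $\fM$ is positive and commutes with translations and dilations, we may assume that $C$ is a centered ellipsoid with smallest semi-axis $1$. Then $\sup_{t\le1}A_t\one_C\lesssim\one_{(1+R)C}$. For $j\ge0$ the set $2^{-j}C$ lies in a slab of width $2^{1-j}$. Rescaling and using \eqref{e:allC}, we obtain
\[
\Big\|\sup_{2^j\le t\le2^{j+1}}A_t\one_C\Big\|_p^p=2^{jd}\,\|\fM_0\one_{2^{-j}C}\|_p^p\lesssim2^{-j(p-p_1)/5}|C|.
\]
Summation over $j$ gives \eqref{e:conv}.

\end{document}
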